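\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\large\bf A short proof of the Mesk--Zahaf characterization of ultraspherical, Hermite,\\ and Chebyshev polynomials of the first kind}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
Mesk and Zahaf classified the polynomial sets that are generated by $F(xt-R(t))$ and obey a three-term recursion. We give a short algebraic proof of their theorem. The recursion yields a quadratic equation for the Toeplitz matrix of $R'$. This equation forces $R'$ to be rational, and the theorem then follows by expanding $R'$ at infinity.
\end{abstract}

\section{Introduction and main result}

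It is a classical problem to find the orthogonal polynomials whose generating function has a prescribed shape. For the shape $F(xt-\alpha t^2)$, work of Al-Salam and von Bachhaus (see the accounts in \cite{A,MZ}) led to the ultraspherical and Hermite polynomials. Anshelevich \cite{A} treated formal series $F$, obtained the Chebyshev polynomials of the first kind as well, and asked about the more general shape $F(xU(t)-R(t))$. Mesk and Zahaf \cite{MZ} settled the case $U(t)=t$, allowing the recursion coefficients to be complex and even to vanish. Their result is as follows.

\begin{theorem}[\cite{MZ}]\label{main}
Let $F(t)=\sum_{n\ge0}\alpha_nt^n$ and $R(t)=\sum_{n\ge2}R_nt^n/n$ belong to $\mathbb C[[t]]$, with $\alpha_0=1$. Suppose that monic polynomials $P_n$ of degree $n$ satisfy both
\begin{equation}\label{gf}
F(xt-R(t))=\sum_{n\ge0}\alpha_nP_n(x)t^n
\end{equation}
and, with $P_{-1}=0$ and some $\beta_n,\omega_n\in\mathbb C$,
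\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+\beta_nP_n(x)+\omega_nP_{n-1}(x),\qquad n\ge0.
\end{equation}
a) When $R_2=0$ and no $\alpha_n$ vanishes, $R=0$ and $P_n(x)=x^n$. There is no further restriction on $F$.\\
b) When $\alpha_1R_2\ne0$, we have $R(t)=R_2t^2/2$, and up to a rescaling $\{P_n\}$ is an ultraspherical family, the Hermite family, or the Chebyshev family of the first kind.
\end{theorem}

The difficulty is to show that $R_4=0$ in b). The proof in \cite{MZ} uses a chain of eliminations and three cases, according to the vanishing of the determinants $R_{2k}^2-R_{2k-2}R_{2k+2}$. One of the cases requires summation formulas for the digamma function and an asymptotic analysis with further subcases. The sequel \cite{MZ2} follows the same plan for $d$-symmetric polynomials. We know of no other proof.

Here that analysis is replaced by two observations. Linear algebra over $\mathbb C(z)$ shows that $R'$ is rational (Proposition~\ref{rational}). The equations satisfied by the Taylor coefficients of $R'$ then also hold for the coefficients of its expansion at infinity (Proposition~\ref{infinity}), and there they are easy to solve.

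The other ingredients have earlier sources, although we prove everything we use. The comparison of leading coefficients in Proposition~\ref{top} and the identification of the three families follow \cite{A}. The scalar equations contained in Proposition~\ref{matrix}, and Corollaries~\ref{second} and~\ref{quadratic}, are due to \cite{MZ}; the matrix form shortens their derivation. Corollary~\ref{finish} is a variant, with a different proof, of a reduction in \cite{MZ}. For polynomial $R$, the Riccati recursion of Section~\ref{proof} is solved in \cite[Section 2]{MZ2}.

Section~\ref{prelim} collects the preliminary results, Section~\ref{proof} proves the theorem, and Section~\ref{end} comments on longer recursions.

\section{Preliminary results}\label{prelim}

We assume \eqref{gf} and \eqref{rec} throughout. The word \emph{eventually} means ``for all sufficiently large $n$''.

\begin{proposition}\label{top}
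Under the hypotheses of a) or b), no $\alpha_n$ vanishes, every $\beta_n$ is zero, and $R$ is even. Moreover, with $b_n=\alpha_n/\alpha_{n+1}$,
\begin{equation}\label{omega}
\omega_n=\frac{R_2}{2}\bigl(nb_n-(n-1)b_{n-1}\bigr),\qquad n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
The binomial expansion of $\sum_l\alpha_l(xt-R(t))^l$ gives
\[
\alpha_nP_n(x)=\alpha_nx^n-\frac{n-1}{2}R_2\alpha_{n-1}x^{n-2}+\text{lower terms},\qquad n\ge1.
\]
In case b), $\alpha_n=0$ with $n\ge2$ would thus imply $\alpha_{n-1}=0$, and by descent $\alpha_1=0$. So no $\alpha_n$ vanishes. The coefficients of $x^n$ and $x^{n-1}$ in \eqref{rec} now give $\beta_n=0$ and \eqref{omega}. Hence $P_n(0)=0$ for odd $n$, and $F(-R(t))$ is even. Since $\alpha_1\ne0$, the series $F-1$ has a compositional inverse, so $R$ is even.
\end{proof}

For the rest of this section we assume $\alpha_1R_2\ne0$. We write $r(t)=R'(t)=\sum_j r_jt^j$. This series is odd, with $r_1=R_2$ and $r_3=R_4$. Put $g_n=(n+1)/b_n$ and $c_n=\omega_n/b_{n-1}$, so that \eqref{omega} becomes
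\begin{equation}\label{c}
c_n=R_2\Bigl(1+\frac{n+1}{2}\Bigl(\frac{g_{n-1}}{g_n}-1\Bigr)\Bigr),\qquad n\ge1.
\end{equation}

We use matrices with rows and columns indexed by $0,1,2,\dots$. Let
\[
J_{n,n+1}=b_n,\qquad J_{n,n-1}=c_n,\qquad K_{n,n-1}=2c_n,
\]
the other entries of $J$ and $K$ being zero. Let $D=\operatorname{diag}(0,1,2,\dots)$ and $N=(I+D)^{-1}$, and note that $K=J+DJ-JD$. For a formal Laurent series $y=\sum_jy_jt^j$, either in $t$ or in $1/t$, define
\[
M_y=(y_{n-m})_{n,m\ge0},\qquad Z(y)=JM_y-M_yJ-(K-M_y)N(J-M_y).
\]
In each matrix product below, the factors are all row-finite or all column-finite, so the products are defined and associative. Expanding gives $Z(y)=(J+KN)M_y-M_y(J-NJ)-M_yNM_y-KNJ$. Thus, for $n,m\ge1$ and $k=n-m$,
\begin{equation}\label{entry}
\begin{split}
Z(y)_{n,m}={}&y_{k+1}\Bigl(b_n-\frac{m-1}{m}b_{m-1}\Bigr)
+y_{k-1}\Bigl(\frac{n+2}{n}c_n-\frac{m+1}{m+2}c_{m+1}\Bigr)\\
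&-\sum_{j\le n}\frac{y_jy_{k-j}}{n+1-j}-\frac{2c_n}{n}J_{n-1,m}.
\end{split}
\end{equation}
The last term vanishes unless $k=0$ or $k=2$.

\begin{proposition}\label{matrix}
We have $Z(r)_{n,m}=0$ for all $n\ge0$ and $m\ge1$.
\end{proposition}

\begin{proof}
Let $w$ be the column vector with entries $w_n=\alpha_nP_n(x)$, and let $w'$ be its derivative in $x$. The series $W=F(xt-R(t))$ satisfies $(x-r(t))W_x=tW_t$. The recursion \eqref{rec}, its derivative, and this differential equation read
\[
Jw=xw,\qquad Jw'=xw'+w,\qquad M_rw'=xw'-Dw.
\]
Subtracting the third relation from the second gives $w=N(J-M_r)w'$. The three relations also give
\[
(JM_r-M_rJ)w'=(x^2w'+xw-JDw)-(x^2w'-xDw+M_rw)=(K-M_r)w.
\]
Hence $Z(r)w'=0$. The claim follows because $w_0'=0$, while $w_1',w_2',\dots$ are linearly independent.
\end{proof}

We shall use the diagonal $k=2$ twice, each time for a series with $y_jy_{2-j}=0$ for $j\ne1$. For such a series and $n\ge3$, the equation $Z(y)_{n,n-2}=0$ says that
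\begin{equation}\label{two}
ny_3\Bigl(b_n-\frac{n-3}{n-2}b_{n-3}\Bigr)=2c_nc_{n-1}-y_1\bigl((n+2)c_n-(n-1)c_{n-1}\bigr)+y_1^2.
\end{equation}
If $y_1\ne0$, define $\xi_n$ by $c_n=y_1\bigl(1+\frac{n+1}{2}\xi_n\bigr)$. On substitution, the right side of \eqref{two} becomes
\begin{equation}\label{xi}
\frac{n(n+1)}{2}\,y_1^2\,(\xi_n\xi_{n-1}-\xi_n+\xi_{n-1}).
\end{equation}

\begin{corollary}\label{second}
For $n\ge3$,
\begin{equation}\label{g}
g_n-2g_{n-1}+g_{n-2}=\frac{2R_4}{R_2^2}\Bigl(1-\frac{n-3}{n+1}\,\frac{g_n}{g_{n-3}}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Take $y=r$ in \eqref{two}. By \eqref{c} we have $\xi_n=g_{n-1}/g_n-1$, so the last factor in \eqref{xi} is $(g_n-2g_{n-1}+g_{n-2})/g_n$. The left side of \eqref{two} is $nR_4\bigl((n+1)/g_n-(n-3)/g_{n-3}\bigr)$.
\end{proof}

\begin{corollary}\label{quadratic}
If $R_4=0$, then the conclusion of b) holds.
\end{corollary}

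\begin{proof}
Let $k\ge4$ be even and suppose that $r_j=0$ for $1<j<k$, as is the case for $k=4$. By \eqref{entry}, the equation $Z(r)_{k+1,1}=0$ reduces to $r_{k+1}b_{k+1}=0$. By induction, $R(t)=R_2t^2/2$.

By \eqref{g}, there are constants $\lambda_1,\lambda_2$ with $g_n=\lambda_1+\lambda_2n\ne0$ for $n\ge1$. As $g_n=(n+1)\alpha_{n+1}/\alpha_n$, this means that $(1-\lambda_2t)F'=\alpha_1+\lambda_1(F-1)$. Therefore $F(t)=1+\frac{\alpha_1}{\lambda_1}\bigl((1-\lambda_2t)^{-\lambda}-1\bigr)$ if $\lambda_1\lambda_2\ne0$, where $\lambda=\lambda_1/\lambda_2\notin\{0,-1,-2,\dots\}$. In the two remaining cases,
\[
F(t)=1-\frac{\alpha_1}{\lambda_2}\ln(1-\lambda_2t)\quad(\lambda_1=0),\qquad
F(t)=1+\frac{\alpha_1}{\lambda_1}\bigl(e^{\lambda_1t}-1\bigr)\quad(\lambda_2=0).
\]
Put $\mu=\lambda_2$ in the first two cases and $\mu=\lambda_1$ in the third, and choose $\delta$ with $\delta^2=2R_2/\mu$. The substitution $x=\delta X$, $t=2\tau/(\mu\delta)$ turns $\mu(xt-R(t))$ into $2X\tau-\tau^2$. Now compare \eqref{gf} with the standard generating functions
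\begin{gather*}
(1-2X\tau+\tau^2)^{-\lambda}=\sum_{n\ge0}C_n^\lambda(X)\tau^n,\qquad
-\ln(1-2X\tau+\tau^2)=2\sum_{n\ge1}T_n(X)\frac{\tau^n}{n},\\
e^{2X\tau-\tau^2}=\sum_{n\ge0}H_n(X)\frac{\tau^n}{n!}
\end{gather*}
of the ultraspherical, Chebyshev and Hermite polynomials. We find that $P_n(x)$ is the monic multiple of $C_n^\lambda(x/\delta)$, $T_n(x/\delta)$ or $H_n(x/\delta)$, respectively.
\end{proof}

\begin{corollary}\label{finish}
If $c_n$ is eventually a rational function of $n$, then $R_4=0$.
\end{corollary}

\begin{proof}
By \eqref{c}, the ratio $g_{n-1}/g_n$ is eventually rational. So for large $n$ the right side of \eqref{g} is rational, and the left side is $g_n\phi(n)$ with $\phi$ rational. If $\phi\ne0$, then $g_n$ is eventually rational. If $\phi=0$, then $g_n$ is eventually a polynomial of degree at most one. In either case $g_n$ eventually equals a nonzero rational function, of degree $s\in\mathbb Z$ say.

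The left side of \eqref{g} is then a polynomial plus $O(n^{-3})$. Since $g_n/g_{n-3}=1+3s/n+O(n^{-2})$, the right side is
\[
\frac{2R_4}{R_2^2}\cdot\frac{4-3s}{n}+O(n^{-2}).
\]
The coefficient of $1/n$ must vanish, and $4-3s\ne0$.
\end{proof}

We now come to the two observations announced in the introduction.

\begin{proposition}\label{rational}
If $R_4\ne0$, there is a polynomial $q(t)=t^4+q_2t^2+q_0$ such that $p=qr$ is a polynomial.
\end{proposition}

\begin{proof}
Identify two sequences if they eventually agree, and let $S$ be the shift $(Sa)_n=a_{n-1}$. Consider the sequence $e_n=1/(n+1)$ and the quadruple of sequences
\[
u_n=\Bigl(b_n,\ \frac{n+2}{n}c_n,\ \frac{n-1}{n}b_{n-1},\ \frac{n+1}{n+2}c_{n+1}\Bigr).
\]
For $k\ge3$, put
\[
v_k(z)=(r_{k+1},\ r_{k-1},\ -z^kr_{k+1},\ -z^kr_{k-1}),\qquad L_k(z)=\sum_jr_jr_{k-j}z^j.
\]
By \eqref{entry}, Proposition~\ref{matrix} gives $v_k(S)\cdot u=L_k(S)e$.

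Suppose that $\sum_k\pi_kv_k=0$ is a finite relation with coefficients $\pi_k\in\mathbb C[z]$. Then the operator $\sum_k\pi_k(S)L_k(S)$ annihilates $e$. The sequences $(S^je)_n=1/(n+1-j)$ are linearly independent, being rational functions with distinct poles. Hence $\sum_k\pi_kL_k=0$. By clearing denominators, the same implication holds for $\pi_k\in\mathbb C(z)$. So $v_k\mapsto L_k$ defines a $\mathbb C(z)$-linear form on the span of the $v_k$, and we extend it to $\mathbb C(z)^4$. This produces $f_1,\dots,f_4\in\mathbb C(z)$ with
\[
L_k(z)=r_{k+1}f_1+r_{k-1}f_2-z^k(r_{k+1}f_3+r_{k-1}f_4),\qquad k\ge3.
\]
Expand at $z=0$ and take the coefficient of $z^3$. For large $k$ the last term contributes nothing, so
\[
r_3r_{k-3}=\nu_1r_{k+1}+\nu_2r_{k-1},
\]
where $\nu_i$ is the coefficient of $z^3$ in $f_i$. Thus $(r_3t^4-\nu_2t^2-\nu_1)\,r(t)$ is a polynomial. Divide by $r_3=R_4$.
\end{proof}

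\begin{proposition}\label{infinity}
With $p$ and $q$ as in Proposition~\ref{rational}, let $\gamma=\sum_{j\le h}\gamma_jt^j$, $\gamma_h\ne0$, be the expansion of $p/q$ at infinity. Then for each fixed integer $k$, eventually $Z(\gamma)_{n,n-k}=0$.
\end{proposition}

\begin{proof}
Let $y$ be either $r$ or $\gamma$, so that $qy=p$. Then $M_yM_q=M_p$, and $M_qM_y$ agrees with $M_p$ in all rows $n\ge4$. In these rows, $M_qZ(y)M_q$ therefore agrees with
\[
M_qJM_p-M_pJM_q-(M_qK-M_p)N(JM_q-M_p),
\]
which is the same for both choices of $y$. Write $q=\sum_{i=0}^4q_it^i$. Proposition~\ref{matrix} now gives
\[
\sum_{i,j=0}^4q_iq_j\,Z(\gamma)_{n-i,m+j}=\sum_{i,j=0}^4q_iq_j\,Z(r)_{n-i,m+j}=0,\qquad n\ge4,\ m\ge1.
\]
Since $q_4=1$, this expresses each entry of $Z(\gamma)$ with column index at least $5$ as a linear combination of nearby entries on diagonals with larger $k$. By \eqref{entry}, the claim is true for $k>\max(2,2h)$. It follows for every $k$ by downward induction.
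\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\textbf{Proof of a).} By Proposition~\ref{top}, $\beta_n=0$ for $n\ge0$ and $\omega_n=0$ for $n\ge1$, so $P_n(x)=x^n$. Setting $x=0$ in \eqref{gf} gives $F(-R(t))=1$, and hence $R=0$ because $\alpha_1\ne0$. Conversely, $R=0$ and $P_n(x)=x^n$ satisfy \eqref{gf} and \eqref{rec} for every $F$.

\medskip\noindent
\textbf{Proof of b).} By Corollary~\ref{quadratic}, we only have to rule out $R_4\ne0$. Suppose that $R_4\ne0$, and let $\gamma$ be the series of Proposition~\ref{infinity}. It is odd, since $p$ is odd and $q$ is even. We show that $c_n$ is eventually rational, which contradicts Corollary~\ref{finish}.

If $h>1$, then \eqref{entry} gives $Z(\gamma)_{n,n-2h}=-\gamma_h^2/(n+1-h)\ne0$ for large $n$, contrary to Proposition~\ref{infinity}. So $h\le1$, and \eqref{two} eventually holds for $y=\gamma$, with left side zero.

\medskip\noindent
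\textbf{\textit{Case 1:}} $\gamma_1\ne0$. Write $c_n=\gamma_1\bigl(1+\frac{n+1}{2}\xi_n\bigr)$. By \eqref{xi}, the Riccati recursion
\[
\xi_n\xi_{n-1}=\xi_n-\xi_{n-1}
\]
eventually holds. It shows that $\xi_n=0$ if and only if $\xi_{n-1}=0$. So either $\xi_n=0$ eventually, or $1/\xi_{n-1}-1/\xi_n=1$ eventually, in which case $\xi_n=1/(\kappa-n)$ for a constant $\kappa$. Either way, $c_n$ is eventually rational.

\medskip\noindent
\textbf{\textit{Case 2:}} $\gamma_1=0$. Now \eqref{two} gives $c_nc_{n-1}=0$, so $c_n=0$ for infinitely many $n$. Since $\gamma_j=0$ for $j\ge0$, the diagonal $k=0$ gives, eventually,
\[
\gamma_{-1}\Bigl(\frac{n+2}{n}c_n-\frac{n+1}{n+2}c_{n+1}\Bigr)=\frac2n\,c_nb_{n-1}.
\]
If $\gamma_{-1}=0$, this says that $c_n=0$. If $\gamma_{-1}\ne0$, it shows that $c_n=0$ implies $c_{n+1}=0$. Either way, $c_n$ is eventually zero, and so eventually rational. This completes the proof. \qed

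\section{Concluding remarks}\label{end}

Mesk and Zahaf \cite{MZ,MZ2} also consider the longer recursions $xP_n=P_{n+1}+\sum_{l=0}^d\omega_{n,l}P_{n-l}$, and in \cite{MZ2} they prove that $R$ is a polynomial when $\{P_n\}$ is $d$-symmetric or $F$ is hypergeometric. The first half of our argument needs neither assumption. Suppose that no $\alpha_n$ vanishes, define the banded matrix $J$ by $Jw=xw$, and put $K=J+DJ-JD$. Proposition~\ref{matrix} then holds with the same proof. For large $k$, its equations have the form
\[
\sum_{i=-1}^dr_{k-i}\bigl(u^{(i)}_n-\tilde u^{(i)}_{n-k}\bigr)=\sum_j\frac{r_jr_{k-j}}{n+1-j},
\]
with sequences $u^{(i)},\tilde u^{(i)}$ independent of $k$. If $r_l\ne0$ for some $l>d$, the proof of Proposition~\ref{rational}, with $z^l$ in place of $z^3$, gives $r_lr_{k-l}=\sum_{i=-1}^d\nu_ir_{k-i}$ for large $k$. So $R'$ is rational for every $d$. We do not decide here whether $R$ must be a polynomial in this generality.

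\end{document}
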